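\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\,{\rm d}v_g}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\s}{{\bf s}_{k_0}}

\title[Multipolar Hardy inequalities, one pole at a time]{Multipolar Hardy inequalities on Riemannian manifolds, one pole at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the multipolar Hardy inequality of Faraci, Farkas and Krist\'aly on an arbitrary complete Riemannian manifold, including the optimality of its constant for two poles. The inequality comes from Lagrange's identity for $m$ vector fields, each involving a single pole. Optimality follows from one smooth family of test functions and monotone convergence, without asymptotic expansions or estimates for the Laplacian of the distance. As an application, we show that for three or more poles the constant is optimal under a volume growth condition, but not on the hyperbolic space.
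\end{abstract}

\maketitle

\section{Introduction}

In dimension $n\ge3$, the Dirichlet energy controls an inverse square potential with one pole through {\it Hardy's inequality}
$$
\int_{\R^n}|\nabla u|^2\,{\rm d}x\ge\frac{(n-2)^2}{4}\int_{\R^n}\frac{u^2}{|x|^2}\,{\rm d}x,\quad \forall u\in C_0^\infty(\R^n).
$$
Models of a particle interacting with several nuclei lead to {\it multipolar} versions; see Felli, Marchini and Terracini \cite{FMT} and Bosi, Dolbeault and Esteban \cite{BDE}. For distinct poles $x_1,\dots,x_m\in\R^n$, Cazacu and Zuazua \cite{CZ} obtained the sharp inequality
\begin{equation}\label{CZ}
\int_{\R^n}|\nabla u|^2\,{\rm d}x\ge\frac{(n-2)^2}{m^2}\sum_{1\le i<j\le m}\int_{\R^n}\frac{|x_i-x_j|^2}{|x-x_i|^2|x-x_j|^2}u^2\,{\rm d}x,\quad \forall u\in C_0^\infty(\R^n).
\end{equation}
Unequal weights at the poles were treated by Huang and Ye \cite{HY}, and a criticality theory in $L^p$ was recently developed by Jin, Shen and Tang \cite{JST}.

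On a compact manifold, constant functions rule out a literal analogue of \eqref{CZ}. Faraci, Farkas and Krist\'aly \cite{FFK} found the correction term that makes the inequality true on every complete manifold. Later work in curved settings includes Berchio, Ganguly and Grillo \cite{BGG} on Cartan--Hadamard manifolds, Mester and Krist\'aly \cite{MK} on Finsler manifolds, and Ciulic\u a and Rugin\u a \cite{CR} in $L^p$.

The purpose of this note is to give a simpler proof of the main theorem of \cite{FFK}. Given poles $x_1,\dots,x_m$ in a Riemannian manifold $(M,g)$, we write $d_i=d_g(\cdot,x_i)$ and $d_{ij}=d_g(x_i,x_j)$.

\begin{theorem}[{\bf Multipolar Hardy inequality I}, {\cite[Theorem 1.1]{FFK}}]\label{main}
Suppose that $(M,g)$ is complete, of dimension $n\ge3$, and that $x_1,\dots,x_m\in M$ are distinct, $m\ge2$. Every $u\in C_0^\infty(M)$ satisfies
\begin{equation}\label{hardy}
\begin{split}
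\int_M|\nabla_gu|^2\dv\ge{}&\frac{(n-2)^2}{m^2}\sum_{1\le i<j\le m}\int_M\left|\frac{\nabla_gd_i}{d_i}-\frac{\nabla_gd_j}{d_j}\right|^2u^2\dv\\
&+\frac{n-2}{m}\sum_{i=1}^m\int_M\frac{d_i\Delta_gd_i-(n-1)}{d_i^2}u^2\dv.
\end{split}
\end{equation}
If $m=2$, the constant $\frac{(n-2)^2}{m^2}=\frac{(n-2)^2}{4}$ cannot be replaced by a larger one.
\end{theorem}

\begin{remark}
(a) The idea is most visible in $\R^n$. Each of the fields $\nabla u+(n-2)u\frac{x-x_i}{|x-x_i|^2}$ has the same $L^2$-norm as $\nabla u$. The squared mutual distances of $m$ points on a sphere of radius $\rho$ add up to at most $m^2\rho^2$, and this is \eqref{CZ}. On a manifold, the last term of \eqref{hardy} records the change in the norms of these fields.

(b) The earlier proofs known to us start from the full multipolar ansatz. They differentiate a product of powers of all the $d_i$, or expand the square containing its logarithmic gradient, and then regroup the terms \cite{CZ,FFK,HY,CR}. Here only a one-pole square is expanded, and no regrouping remains to be done.

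The larger saving is in the optimality. The proof in \cite{FFK} uses piecewise logarithmic profiles at both poles, the volume expansion of small balls, a layer cake formula, a bound for $\Delta_gd_i-(n-1)/d_i$, and the asymptotics of four integrals. We use a smooth function near one pole and estimate only the remainder, which does not contain $\Delta_gd_i$. In particular, it does not matter whether one pole lies in the cut locus of the other.

(c) The ingredients are classical. The one-pole computation is the expansion of the square, as in the introduction of \cite{BDE}, with parameter $n-2$ instead of the usual $\frac{n-2}2$. Lagrange's identity, applied to logarithmic gradients, underlies the supersolution construction of Devyver, Fraas and Pinchover \cite[Section 5]{DFP} and also appears in \cite{CR,JST}. The resulting formula \eqref{identity} is equivalent to the representation in \cite{FFK}. Regularized powers with a fixed cut-off are standard test functions for Hardy constants; see, e.g., Canale, Pappalardo and Tarantino \cite[Theorem 5.1]{CPT}. Our contribution is the way these tools are combined.
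\end{remark}

The second inequality of \cite{FFK} is a consequence of the first. Let ${\bf K}$ denote the sectional curvature, and let $\s$ be the solution of $y''+k_0y=0$ with $y(0)=0$ and $y'(0)=1$.

\begin{theorem}[{\bf Multipolar Hardy inequality II}]\label{second}
In the setting of Theorem \ref{main}, suppose that ${\bf K}\ge k_0$ for some $k_0\in\R$. Then \eqref{hardy} remains true when each $\big|\frac{\nabla_gd_i}{d_i}-\frac{\nabla_gd_j}{d_j}\big|^2$ is replaced by
$$
V_{ij}=\frac{4\s^2\big(\frac{d_{ij}}2\big)}{d_id_j\s(d_i)\s(d_j)}+R_{ij},\quad\text{where}\quad
R_{ij}=\Big(\frac1{d_i}-\frac1{d_j}\Big)^2-\frac{4\s^2\big(\frac{d_i-d_j}2\big)}{d_id_j\s(d_i)\s(d_j)}.
$$
\end{theorem}

\begin{remark}
By the addition formulas, $R_{ij}$ is the function $R_{ij}(k_0)$ of \cite[Theorem 1.2]{FFK}. The restriction made there to a strictly convex set is not needed. In the arXiv version of \cite{FFK}, $R_{ij}$ is printed without the factor $(n-2)^2/m^2$. The argument there does produce this factor, and it cannot be omitted (Remark \ref{factor}).
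\end{remark}

\noindent{\it Application.} Optimality for $m\ge3$ was left open in \cite[Remark 1.1(b)]{FFK}. Theorem \ref{many} shows that the answer depends on the manifold, so the last assertion of Theorem \ref{main} does not extend to $m\ge3$.

\medskip
In \S\ref{prelim} we fix conventions, and in \S\ref{proofs} we prove Theorems \ref{main} and \ref{second}. The application is in \S\ref{appl}, which is not used elsewhere, and \S\ref{final} contains two closing remarks.

\section{Preliminaries}\label{prelim}

Manifolds are connected, and $B_r(x)$ is the open geodesic ball. Each $d_i$ is Lipschitz, and it is smooth with $|\nabla_gd_i|=1$ off the null set formed by $x_i$ and its cut locus. We set
$$
X_i=\frac{\nabla_gd_i}{d_i},\qquad\text{so that}\qquad |X_i|=\frac1{d_i}\ \text{ a.e.}
$$
If $r$ is less than the injectivity radius at $x_i$, then $d_i^2$ is smooth on $B_r(x_i)$. In polar coordinates on this ball, ${\rm d}v_g$ lies between two positive multiples of $t^{n-1}\dt\,{\rm d}\sigma$. Thus $d_i^{-q}$ is integrable near $x_i$ exactly when $q<n$.

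As in \cite[\S2]{FFK}, $\Delta_gd_i$ is the distributional Laplacian:
$$
\int_Mf\Delta_gd_i\dv=-\int_M\langle\nabla_gf,\nabla_gd_i\rangle\dv
$$
for Lipschitz $f$ with compact support. (The part carried by the cut locus must be counted: otherwise $u\equiv1$ would violate \eqref{hardy} on a flat torus.) Take $f=u^2/\max\{d_i,\rho\}$ and let $\rho\to0$. Near $x_i$ both integrands are dominated by a multiple of the integrable function $d_i^{-2}$. Hence the last integral in \eqref{hardy} is
\begin{equation}\label{K}
\mathcal K_i(u)=-\int_M\left(\Big\langle\nabla_g\frac{u^2}{d_i},\nabla_gd_i\Big\rangle+(n-1)\frac{u^2}{d_i^2}\right)\dv.
\end{equation}

Only for Theorem \ref{second} do we need a comparison result.
\begin{itemize}
\item {\it Toponogov's hinge theorem} \cite[Theorem 2.2]{CE}: let $M$ be complete with ${\bf K}\ge k_0$, and let two minimizing geodesics of lengths $a,b$ leave a point at an angle $\theta$. The distance between their endpoints is at most the corresponding distance $\ell$ in the model plane of curvature $k_0$.
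\end{itemize}
By the law of cosines in the model plane,
\begin{equation}\label{cosine}
\s^2\Big(\frac\ell2\Big)=\s^2\Big(\frac{a-b}2\Big)+\s(a)\s(b)\sin^2\frac\theta2.
\end{equation}

\section{Multipolar Hardy inequalities: proof of Theorems \ref{main} and \ref{second}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
{\it The inequality.} For $u\in C_0^\infty(M)$, put $Y_i=\nabla_gu+(n-2)uX_i$. Since $\langle\nabla_g(u^2/d_i),\nabla_gd_i\rangle=2u\langle\nabla_gu,X_i\rangle-u^2/d_i^2$ a.e., formula \eqref{K} gives
\begin{equation}\label{one}
\int_M|Y_i|^2\dv=\int_M|\nabla_gu|^2\dv-(n-2)\mathcal K_i(u).
\end{equation}
Let $Y=\frac1m\sum_iY_i$, and integrate Lagrange's identity
$$
\frac1m\sum_i|Y_i|^2-\frac1{m^2}\sum_{i<j}|Y_i-Y_j|^2=|Y|^2.
$$
As $Y_i-Y_j=(n-2)u(X_i-X_j)$, we get from \eqref{one} that
\begin{equation}\label{identity}
\int_M|\nabla_gu|^2\dv-\frac{n-2}m\sum_i\mathcal K_i(u)-\frac{(n-2)^2}{m^2}\sum_{i<j}\int_M|X_i-X_j|^2u^2\dv=\int_M|Y|^2\dv.
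\end{equation}
The right-hand side is non-negative, which proves \eqref{hardy}.

\smallskip
{\it Optimality.} Let $m=2$ and $\gamma=\frac{n-2}2$, so that $Y=\nabla_gu+\gamma u(X_1+X_2)$. If the constant could be increased by some $\delta>0$, then \eqref{identity} would give
\begin{equation}\label{false}
\delta\int_M|X_1-X_2|^2u^2\dv\le\int_M|Y|^2\dv,\quad\forall u\in C_0^\infty(M).
\end{equation}
Let $B=B_r(x_1)$, with $r$ less than both $d_{12}/3$ and the injectivity radius at $x_1$. On $B$ we have $d_2\ge2r\ge2d_1$, so $X_2$ is bounded and $|X_1-X_2|\ge1/(2d_1)$. Fix $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ near $x_1$, and take the smooth function
$$
u=\eta w_\eps,\qquad w_\eps=(d_1^2+\eps^2)^{-\gamma/2},\qquad\eps>0.
$$
Since $\nabla_gw_\eps=-\gamma w_\eps\frac{d_1^2}{d_1^2+\eps^2}X_1$, we have
$$
Y=w_\eps(\nabla_g\eta+\gamma\eta X_2)+\gamma\eta\,\frac{\eps^2w_\eps}{d_1^2+\eps^2}X_1.
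$$
With constants $C$ independent of $\eps$, the first term has length at most $Cd_1^{-\gamma}\in L^2(B)$, and the squared $L^2$-norm of the second is at most
$$
C\int_0^\infty\frac{\eps^4t^{n-3}}{(t^2+\eps^2)^{\frac n2+1}}\dt=C\int_0^\infty\frac{\tau^{n-3}}{(\tau^2+1)^{\frac n2+1}}\,{\rm d}\tau<\infty.
$$
So the right-hand side of \eqref{false} stays bounded as $\eps\downarrow0$. The left-hand side is at least $\frac\delta4\int_B\eta^2w_\eps^2d_1^{-2}\dv$, which tends to $\frac\delta4\int_B\eta^2d_1^{-n}\dv=\infty$ by monotone convergence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $x$ lie outside the poles and their cut loci. If $k_0>0$, this implies $d_i(x),d_j(x)<\pi/\sqrt{k_0}$. The minimizing geodesics from $x$ to $x_i$ and $x_j$ have initial velocities $-\nabla_gd_i$ and $-\nabla_gd_j$. If $\theta$ is the angle between them, then
$$
|X_i-X_j|^2=\Big(\frac1{d_i}-\frac1{d_j}\Big)^2+\frac{4\sin^2\frac\theta2}{d_id_j}.
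$$
The hinge theorem gives $d_{ij}\le\ell$, where $\ell\le\pi/\sqrt{k_0}$ if $k_0>0$. Hence $\s^2(d_{ij}/2)\le\s^2(\ell/2)$, and \eqref{cosine} yields $|X_i-X_j|^2\ge V_{ij}$. Also $V_{ij}\ge0$, because $|d_i-d_j|\le d_{ij}$. Now apply \eqref{hardy}.
\end{proof}

\begin{remark}\label{factor}
On the hyperbolic space $\mathbb H^3$, with $k_0=-1$ and $m=2$, we have $V_{12}=|X_1-X_2|^2$. By \eqref{identity}, omitting the factor $\frac14$ in front of $R_{12}$ would give $\frac34\int_MR_{12}u^2\dv\le\int_M|Y|^2\dv$. This fails for $u=\eta w_\eps$ and small $\eps$, since $d_1^2R_{12}\to1-\frac2{d_{12}}\tanh\frac{d_{12}}2>0$ as $x\to x_1$.
\end{remark}

\section{Application: the constant for three or more poles}\label{appl}

For $m\ge3$ the constant is optimal in $\R^n$ \cite{CZ}, but Cazacu \cite{Caz} showed that it can be increased on bounded domains containing the poles. Both phenomena occur on complete manifolds.

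\begin{theorem}\label{many}
In the setting of Theorem \ref{main}, let $m\ge3$.
\begin{itemize}
\item[(i)] If $\liminf_{R\to\infty}R^{2-2n}{\rm Vol}_g(B_R(x_1))=0$, the constant $\frac{(n-2)^2}{m^2}$ in \eqref{hardy} is optimal. This includes all compact manifolds and, by Bishop's inequality, all those with non-negative Ricci curvature.
\item[(ii)] On the hyperbolic space $\mathbb H^n$, it is not optimal for any choice of the poles.
\end{itemize}
\end{theorem}

\begin{proof}
Put $a=\frac{2(n-2)}m<n-2$, $\phi=\prod_id_i^{-a/2}$ and $W=\sum_{i<j}|X_i-X_j|^2$. If $u=\phi v$, then $Y=\phi\nabla_gv$. By \eqref{identity}, the constant can be increased if and only if, for some $\delta>0$,
\begin{equation}\label{gap}
\delta\int_MWu^2\dv\le\int_M|Y|^2\dv,\quad\forall u\in C_0^\infty(M).
\end{equation}
Below, $C$ denotes positive constants that may depend on $n$ and on the poles.

(i) Suppose that \eqref{gap} holds. Since $X_i\in L^2_{\rm loc}$, it extends by smoothing to Lipschitz functions with compact support. For large $R$, let $u=\phi v$ with $v=\min\{1,(2-d_1/R)_+\}$. Near $x_i$, both $|\nabla_gu|^2$ and $u^2/d_i^2$ are $O(d_i^{-a-2})$, which is integrable. We may therefore apply \eqref{gap} to $\min\{u,k\}$ and let $k\to\infty$ by dominated convergence. This gives
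$$
\delta\int_{B_R(x_1)}W\phi^2\dv\le\frac1{R^2}\int_{B_{2R}(x_1)\setminus B_R(x_1)}\phi^2\dv\le CR^{2-2n}{\rm Vol}_g(B_{2R}(x_1)).
$$
The left-hand side is positive and non-decreasing in $R$, which contradicts the hypothesis.

(ii) Let $w(t)=t^{-a}(1+t)^{-(m-1)a}$. We always have $d_j\le C(1+d_i)$. At a point whose nearest pole is $x_i$, we also have $d_j\ge\max\{d_i,d_{ij}/2\}\ge(1+d_i)/C$ for $j\ne i$. Consequently,
\begin{equation}\label{weights}
w(d_i)\le C\phi^2\ \text{ for each }i,\qquad W\phi^2\le C\sum_i\frac{w(d_i)}{d_i^2}.
\end{equation}
Write $w(t)\sinh^{n-1}t=t^\alpha h(t)$ with $\alpha=n-1-a>1$. The function $h$ is positive and $C^1$ on $[0,\infty)$, and increasing on some $[T,\infty)$. It thus lies between two positive multiples of the non-decreasing function $H(t)=h(\max\{t,T\})$. If $f$ is absolutely continuous with compact support in $[0,\infty)$, integration of $(t^{\alpha-1}Hf^2)'$ gives
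$$
(\alpha-1)\int_0^\infty t^{\alpha-2}Hf^2\dt\le-2\int_0^\infty t^{\alpha-1}Hff'\dt.
$$
By the Cauchy--Schwarz inequality, $\int_0^\infty t^{\alpha-2}hf^2\dt\le C\int_0^\infty t^\alpha h(f')^2\dt$. Given $u\in C_0^\infty(\mathbb H^n)$, apply this to $v=u/\phi$ along the rays from $x_i$, and integrate over the directions. Together with \eqref{weights}, we obtain
$$
\int_MWu^2\dv\le C\sum_i\int_M\frac{w(d_i)}{d_i^2}v^2\dv\le C\sum_i\int_Mw(d_i)|\nabla_gv|^2\dv\le C\int_M\phi^2|\nabla_gv|^2\dv.
$$
This is \eqref{gap}.
\end{proof}

\section{Concluding remarks}\label{final}

\begin{itemize}
\item[(a)] The poles need not have equal weights. For $\lambda_i\ge0$ with $\sum_i\lambda_i=1$, the identity $\sum_i\lambda_i|Y_i|^2-\sum_{i<j}\lambda_i\lambda_j|Y_i-Y_j|^2=|\sum_i\lambda_iY_i|^2$ and \eqref{one} give
$$
\int_M|\nabla_gu|^2\dv\ge(n-2)^2\sum_{i<j}\lambda_i\lambda_j\int_M|X_i-X_j|^2u^2\dv+(n-2)\sum_i\lambda_i\mathcal K_i(u).
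$$
In $\R^n$ this is \cite[Theorem 2.2]{HY}.
\item[(b)] For $m\ge3$, Theorem \ref{many} does not characterize the manifolds on which the constant is optimal, nor does it determine the best constant on $\mathbb H^n$.
\end{itemize}

\end{document}
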